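\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bGm}{{\mathbf G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
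\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rb}{\ov{\rho}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Central isogenies and Galois deformation rings]{Central isogenies and irreducible components of local Galois deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\v{s}k\=unas and Quast determined the irreducible components of the framed deformation ring of a mod $p$ representation of a $p$-adic Galois group with values in a possibly disconnected reductive group $G$, provided that the derived group of $G^0$ has \'etale universal cover. We determine the components for every $G$ and every $p$: they are the fibers of a flat morphism to a finite group scheme built from $\pi_1(G^0)$, they are normal, and they all have the same special fiber. As applications, we label the components by central characters for all L-groups and C-groups, and we decide for which $G$ the question of B\"ockle and Juschka has a positive answer.
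\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an extension of $\bQ_p$ of finite degree $d$, with absolute Galois group $\Gamma$. Let $L$ be another finite extension of $\bQ_p$, with ring of integers $\cO$, uniformizer $\varpi$, and residue field $k$. Let $G$ be a \textit{generalized reductive} $\cO$-group scheme, i.e., a smooth affine $\cO$-group scheme such that $G^0$ is reductive and $G/G^0$ is finite, and write $\sD G$ for the derived group of $G^0$. Every continuous homomorphism $\rb\colon \Gamma \to G(k)$ has a framed deformation ring $R^\square_{\rb}$. For $G = \GL_n$, B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP} showed that the map
\[
R^\square_{\det \rb} \to R^\square_{\rb}
\]
induces a bijection on irreducible components, answering a question of B\"ockle--Juschka \cite{BJ}. For general $G$, Pa\v{s}k\=unas--Quast \cite[Theorems 1.1 and 1.2]{PQ} showed that $R^\square_{\rb}$ is a reduced $\cO$-flat complete intersection. They also obtained the bijection on components, with $G \to G/\sD G$ in place of the determinant, under the hypothesis that $p$ does not divide $|\pi_1(\sD G)|$.

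This hypothesis excludes $\PGL_n$ when $p \mid n$ and $\SO_n$ ($n \geq 3$) when $p = 2$. These are the dual groups of the special linear, symplectic, and even orthogonal groups. For such $G$ the quotient $G/\sD G$ is trivial, but lifts of $\rb$ can still have discrete invariants.

\begin{example}\label{example:heisenberg}
Let $G = \PGL_p$ with $p$ odd, and suppose that $F$ and $L$ contain the $p$th roots of unity. By Tate duality there are homomorphisms $a, b\colon \Gamma \to \bZ/p$ with $b \cup a \neq 0$. Let $B = \cO[t]/(t^p - 1)$, and define $u, h \in \SL_p(B)$ on a basis $(e_i)_{i \in \bZ/p}$ by $ue_i = e_{i+1}$ and $he_i = t^ie_i$. Since $u^p = h^p = 1$ and $hu = tuh$, we obtain a homomorphism
\[
\rho_t\colon \Gamma \to \PGL_p(B), \qquad \gamma \mapsto u^{a(\gamma)}h^{b(\gamma)}.
\]
Setting $t = \zeta$ for $\zeta \in \mu_p(\cO)$ gives $p$ lifts $\rho_\zeta$ of the same representation $\rb = u^a$. The obstruction to lifting $\rho_\zeta$ to $\SL_p(\ov{L})$ is $\zeta^{b \cup a} \in H^2(\Gamma, \mu_p(\ov{L}))$, and these $p$ classes are distinct. Modulo $\varpi$, the element $u$ is regular unipotent and $h$ is an infinitesimal point of its centralizer in $\PGL_p$.
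\end{example}

The last sentence of the example is an instance of a phenomenon studied by Cotner \cite[Example 1.1, Theorem 1.3]{Cotner}. When commuting elements are lifted along a central isogeny, their commutator is a point of the kernel. In characteristic $p$ this invariant can be trivial on field-valued points without being trivial as a morphism of schemes, and then it produces non-reducedness. We will use this idea to answer the following question, which was left open in \cite{PQ}. (See also the introduction of \cite{CMQ}, where the description of the components is one step in a strategy for proving the density of crystalline points.)

\begin{question}\label{question:main}
What are the irreducible components of $\Spec R^\square_{\rb}$ when $p$ divides $|\pi_1(\sD G)|$?
\end{question}

Let $\pi_1(G^0)$ be the algebraic fundamental group of $G^0$, i.e., the quotient of the cocharacter lattice by the coroot lattice. The group $\Gamma$ acts on it through $\rb$, and we set
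\[
\mu = \Hom_\Gamma(\pi_1(G^0), \mu_{p^\infty}(\ov{F})).
\]
This is a finite abelian $p$-group. The following theorem has no hypotheses on $G$, $p$, $F$, or $\rb$.

\begin{theorem}[Theorem~\ref{theorem:components}]\label{theorem:intro-main}
After replacing $L$ by a finite extension, there is a flat local homomorphism $\cO[\mu] \to R^\square_{\rb}$ with the following properties. For $\chi\colon \mu \to \cO^\times$, write $R^\chi = R^\square_{\rb} \otimes_{\cO[\mu], \chi} \cO$.
\begin{enumerate}
\item The map $\chi \mapsto \Spec R^\chi$ is a bijection from the set of characters of $\mu$ to the set of irreducible components of $\Spec R^\square_{\rb}$.
\item The rings $R^\chi$ and $R^\chi/\varpi$ are normal complete intersection domains which are regular in codimension $d$. They are factorial if $d \geq 3$.
\item For every $\chi$ we have $R^\chi/\varpi = (R^\square_{\rb}/\varpi)_{\mathrm{red}}$, and $\Spec R^\square_{\rb}/\varpi$ has generic multiplicity $|\mu|$.
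\end{enumerate}
\end{theorem}

When $p \nmid |\pi_1(\sD G)|$, this is the description given in \cite[Theorems 1.2 and 1.3, Corollary 1.4]{PQ}, and that case is an input to our proof. Theorem~\ref{theorem:components} also allows one to fix all or part of the determinant.

The model for the proof is \cite[Section 6.2]{Cotner}, which concerns tame L-parameters of local fields whose residue characteristic is invertible in the coefficients. There one passes to a torsor over the moduli space, on which a parameter lifts along a central isogeny up to an error in the kernel. The loci on which the error takes a given value are disjoint in characteristic $0$, and their collisions in the special fiber contribute to generic multiplicities. In our setting $\Gamma$ has no convenient presentation, and an isogeny onto $G^0$ need not extend to $G$. We therefore enlarge the kernel of the isogeny to a torus, obtaining an extension $\wt{G} \to G$ with $p \nmid |\pi_1(\sD \wt{G})|$ to which $\rb$ lifts. The resulting map of deformation spaces need not be formally smooth, but we show that it is a torsor in the finite flat topology (Proposition~\ref{prop:torsor}). The part of the determinant of $\wt{G}$ which is constant along this torsor descends to $R^\square_{\rb}$, and its torsion part plays the role of the error. A second torsor then compares the fibers of the descended map with fixed-determinant deformation spaces for $\wt{G}$.

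Lifting individual representations through a central torus goes back to Tate; see \cite{Patrikis} for $p$-adic coefficients. David--Rozensztajn \cite{DR} have compared potentially semistable deformation rings for $\PGL_n$ and $\GL_n$. Our calculations with tori in Section~\ref{ss:galois} are close to those of \cite{PQ-tori}.

The labeling in Theorem~\ref{theorem:intro-main} has two concrete interpretations, to which we now turn.

\subsection{Obstruction classes}

Suppose that $G$ is connected and semisimple, and let $C$ be the kernel of its universal cover. A lift $\rho$ of $\rb$ to characteristic $0$ has a class $o(\rho) \in H^2(\Gamma, C(\ov{L}))$ which obstructs lifting it to the universal cover. Similarly there is a class $o(\rb) \in H^2(\Gamma, C(\ov{k}))$.

\begin{theorem}[Theorem~\ref{theorem:obstruction}]\label{theorem:intro-obstruction}
Two lifts $\rho$ and $\rho'$ of $\rb$ to characteristic $0$ lie on the same geometric irreducible component if and only if $o(\rho) = o(\rho')$. Every class in $H^2(\Gamma, C(\ov{L}))$ which reduces to $o(\rb)$ occurs.
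\end{theorem}

For $G = \PGL_n$ there are thus $\gcd(n, |\mu_{p^\infty}(F)|)$ components. For $G = \SO_n$ with $n \geq 3$ and $p = 2$ there are always two, and a representation lifts to $\Spin_n(\ov{L})$ if and only if it lies on a specific one of them. Theorem~\ref{theorem:intro-obstruction} is an arithmetic analogue of a theorem of Li \cite{Li}, by which obstruction classes index the components of the space of representations of a surface group in a complex semisimple group.

In Section~\ref{section:counterexamples} we show that the determinant induces a bijection on components precisely when every element of $\mu$ kills the torsion in $\pi_1(G^0)$. We also show that, unlike the determinant, the map $\cO[\mu] \to R^\square_{\rb}$ need not factor through the pseudodeformation ring. We do not study the components of the latter ring.

\subsection{L-groups and C-groups}

Let $H$ be a connected reductive $F$-group with center $Z(H)$, and let $Z(H)(F)^\wedge$ be the $p$-adic completion of $Z(H)(F)$. The next theorem says that the question of B\"ockle--Juschka has a positive answer for every $H$, once the determinant is replaced by the central character.

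\begin{theorem}[Theorem~\ref{theorem:l-group}]\label{theorem:intro-l-group}
Let $R$ be the framed deformation ring of a mod $p$ parameter with values in the L-group of $H$, or in the C-group of $H$ with cyclotomic multiplier. If $L$ contains enough $p$-power roots of unity, then there is a canonical flat homomorphism $\cO[\![Z(H)(F)^\wedge]\!] \to R$ which induces a bijection on irreducible components. Thus the components of $\Spec R$ are canonically indexed by the characters of $Z(H)(F)[p^\infty]$.
\end{theorem}

When $p \nmid |\pi_0(Z(H))|$, a labeling by characters of $Z(H)^0(F)[p^\infty]$ is given in \cite[Sections 1.2 and 16]{PQ}. Our homomorphism is modeled on Langlands' construction of the central character of an L-parameter \cite[10.1]{Borel}, carried out in families.

Section~\ref{section:prelim} collects the commutative algebra and Galois cohomology that we need, and Section~\ref{section:toral} constructs $\wt{G}$ and the first torsor. The theorems above are proved in Sections~\ref{section:central} and~\ref{section:l-groups}.

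\subsection{Notation and conventions}\label{ss:notation}

Replacing $G$ by an open subgroup containing the image of $\rb$ does not change $R^\square_{\rb}$, and replacing $L$ by a finite extension $L'$ replaces $R^\square_{\rb}$ by $R^\square_{\rb} \otimes_{\cO} \cO_{L'}$. As in \cite{PQ}, we therefore assume throughout that $G^0$ is split, that $\Delta = G/G^0$ is constant, that $\rb$ identifies $\Delta$ with $\Gal(E/F)$ for a finite Galois extension $E/F$, and that $L$ contains a root of unity of order $|\mu_{p^\infty}(E)|$. All of our constructions commute with finite extension of $L$.

Reductive group schemes have connected fibers. If $K$ is a split reductive $\cO$-group scheme, then $\pi_1(K)$ is its algebraic fundamental group \cite[Section 1]{Borovoi}. It is functorial in $K$, inner automorphisms act trivially on it, its torsion subgroup is $\pi_1(\sD K)$, and its torsion-free quotient is $X_*(K/\sD K)$.

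We write $\sC$ for the category of complete noetherian local $\cO$-algebras with residue field $k$. For $B \in \sC$, we let $U(B)$ be the pro-$p$ group $1 + \fm_B$. A \textit{space} is a functor $\Spf B = \Hom_{\sC}(B, -)$ with $B \in \sC$, and $X^\square_{\rb} = \Spf R^\square_{\rb}$ is the space of continuous lifts of $\rb$. A morphism $\Spf B_1 \to \Spf B$ is \textit{flat} if $B \to B_1$ is flat, and its \textit{closed fiber} is the ring $B_1 \otimes_B k$.

\section{Preliminaries}\label{section:prelim}

Nothing in this section involves reductive groups. The essential arithmetic fact is Lemma~\ref{lemma:h2}.

\subsection{Commutative algebra}

We say that a noetherian local ring satisfies $(\mathrm{CI}_n)$ if it is a complete intersection and its localizations at primes of height $\leq n$ are regular.

\begin{lemma}\label{lemma:comm-alg}
Let $B \to B_1$ be a flat morphism in $\sC$.
\begin{enumerate}
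\item If $B_1$ satisfies $(\mathrm{CI}_n)$, then so does $B$.
\item If $B$ is regular and $B_1 \otimes_B k$ satisfies $(\mathrm{CI}_n)$, then so does $B_1$.
\item If $B$ satisfies $(\mathrm{CI}_1)$, then it is a normal domain. If it satisfies $(\mathrm{CI}_3)$, then it is factorial.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Avramov}, the ring $B_1$ is a complete intersection if and only if $B$ and $B_1 \otimes_B k$ are. Since regularity in codimension $n$ descends along flat local maps \cite[Theorem 23.9]{Matsumura}, this gives (1).

In (2), the ring $B_1$ is a complete intersection, and $\fm_B$ is generated by a $B_1$-regular sequence $x_1, \dots, x_r$. Let $\fp \subset B_1$ be a prime of height $\leq n$, and let $\fq$ be a prime minimal over $\fp + \fm_BB_1$. Then $\fq/\fp$ has height $\leq r$, so $\fq$ has height $\leq n + r$ because $B_1$ is Cohen--Macaulay. Hence $(B_1)_\fq/(x_1, \dots, x_r)$ has dimension $\leq n$, and it is regular by hypothesis. It follows that $(B_1)_\fq$ is regular, and so is its localization $(B_1)_\fp$.

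Finally, (3) follows from Serre's criterion and from Grothendieck's theorem that a local complete intersection which is factorial in codimension $\leq 3$ is factorial \cite[Expos\'e XI, Corollaire 3.14]{SGA2}.
\end{proof}

\subsection{Torsors}

A \textit{cover} is a morphism $B \to B'$ in $\sC$ which makes $B'$ a finite free $B$-module. Covers are stable under composition and base change. If $A$ is a finitely generated $\bZ_p$-module, we set $D(A) = \Spf \cO[\![A]\!]$, so that $D(A)(B) = \Hom_{\bZ_p}(A, U(B))$.

\begin{definition}\label{def:torsor}
A morphism of spaces $f\colon W_1 \to W$, invariant for an action of $D(A)$ on $W_1$, is a \textit{$D(A)$-torsor} if the following hold for all $B \in \sC$.
\begin{enumerate}
\item The group $D(A)(B)$ acts simply transitively on each nonempty fiber of $W_1(B) \to W(B)$.
\item Every point of $W(B)$ lifts to $W_1(B')$ for some cover $B \to B'$.
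\end{enumerate}
\end{definition}

It is clear that any base change of a torsor is a torsor.

\begin{lemma}\label{lemma:descent}
If $f\colon W_1 \to W$ is a $D(A)$-torsor, then $f$ is flat, and every $D(A)$-invariant morphism of spaces $\phi\colon W_1 \to V$ factors uniquely through $f$.
\end{lemma}

\begin{proof}
Write $W = \Spf B$, $W_1 = \Spf B_1$, and $V = \Spf B_0$. Condition (2) for the universal point gives a cover $B \to B'$ and a $B$-algebra map $s\colon B_1 \to B'$. By condition (1), acting on $s$ gives an isomorphism of $B'$-algebras $B_1 \otimes_B B' \cong B'[\![A]\!]$. The right side is a power series ring over $B'[A_\tors]$, hence flat over $B'$. Thus $B_1$ is flat over $B$. In particular $B \to B_1$ is injective, which gives the uniqueness of the factorization.

The two points of $W_1(B' \otimes_B B')$ obtained from $s$ lie in the same fiber of $f$, so they have the same image under $\phi$. By faithfully flat descent, $s \circ \phi^*\colon B_0 \to B'$ takes values in $B$, so it defines a morphism $\phi'\colon W \to V$. Likewise the tautological point and $s$ give two points of $W_1(B_1 \otimes_B B')$ in the same fiber of $f$. Hence $\phi^*$ and $(\phi' f)^*$ agree after composition with the injection $B_1 \to B_1 \otimes_B B'$, and $\phi = \phi' f$.
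\end{proof}

\begin{lemma}\label{lemma:extend-characters}
If $A \subset A_1$ are finitely generated $\bZ_p$-modules, then $D(A_1) \to D(A)$ is a $D(A_1/A)$-torsor.
\end{lemma}

\begin{proof}
Condition (1) is clear. For (2), choose a submodule $A' = A \oplus \bZ_p^r$ of finite index in $A_1$. A character of $A$ extends to $A'$, and $\cO[\![A']\!] \to \cO[\![A_1]\!]$ is a cover.
\end{proof}

\subsection{Galois cohomology}\label{ss:galois}

All cochains are continuous. We use \cite[Chapter VII]{NSW} as a reference for the cohomology of $\Gamma$. Let $\widehat{E}^\times = \varprojlim_n E^\times/(E^\times)^{p^n}$, a finitely generated $\bZ_p$-module with torsion subgroup $\mu_{p^\infty}(E)$. For a finitely generated $\bZ[\Delta]$-module $M$, define
\[
P(M) = \Hom_\Delta(M, \widehat{E}^\times), \qquad \mu(M) = \Hom_\Delta(M, \mu_{p^\infty}(E)) = \Hom_\Gamma(M, \mu_{p^\infty}(\ov{F})).
\]
The functor $P$ is left exact, it depends only on $M \otimes \bZ_p$, and $P(M)_\tors = \mu(M)$.

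\begin{lemma}\label{lemma:completion}
The module $P(M)$ is the $p$-adic completion of $\Hom_\Delta(M, E^\times)$, the group of $F$-points of the multiplicative type $F$-group with character group $M$.
\end{lemma}

\begin{proof}
Let $V \subset E^\times$ be the group of principal units and let $Q = E^\times/V$, a finitely generated abelian group. Then $\widehat{E}^\times$ is an extension of $Q \otimes \bZ_p$ by $V$. The group $\Hom_\Delta(M, E^\times)$ is an extension of
\[
Q_1 = \ker(\Hom_\Delta(M, Q) \to \Ext^1_{\bZ[\Delta]}(M, V))
\]
by the finitely generated $\bZ_p$-module $\Hom_\Delta(M, V)$. Since $Q_1$ is finitely generated, its completion is an extension of $Q_1 \otimes \bZ_p$ by $\Hom_\Delta(M, V)$. The $\Ext$ group is a finite $p$-group, so $P(M)$ has the same description, and the natural map between the two is an isomorphism by the five lemma.
\end{proof}

A \textit{$\Delta$-lattice} is a $\bZ[\Delta]$-module which is finite free over $\bZ$. In the next two lemmas, $\Gamma$ acts trivially on $U(B)$.

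\begin{lemma}\label{lemma:cocycles}
For a $\Delta$-lattice $Y$ there are a finitely generated $\bZ_p$-module $A(Y)$, an identification $Z^1(\Gamma, Y \otimes U(B)) = D(A(Y))(B)$ for $B \in \sC$, and an exact sequence
\begin{equation}\label{eqn:cocycles}
0 \to P(Y) \to A(Y) \to \Hom(Y, \bZ_p),
\end{equation}
all of which are functorial in $Y$ and $B$.
\end{lemma}

\begin{proof}
Let $Y_\infty = Y \otimes \bQ_p/\bZ_p$, and let $A(Y)$ be the Pontryagin dual of $Z^1(\Gamma, Y_\infty)$. By Tate duality, the dual of $H^1(\Gamma, Y_\infty)$ is $H^1(\Gamma, \Hom(Y, \bZ_p(1)))$. Since $H^0(E, \bZ_p(1)) = 0$ and $H^1(E, \bZ_p(1)) = \widehat{E}^\times$, inflation-restriction identifies this group with $P(Y)$. Dualizing the exact sequence $Y_\infty \to Z^1(\Gamma, Y_\infty) \to H^1(\Gamma, Y_\infty) \to 0$ now gives (\ref{eqn:cocycles}), which shows that $A(Y)$ is finitely generated.

If $V$ is a finite abelian $p$-group with Pontryagin dual $V^\vee$, then $Y \otimes V = \Hom(V^\vee, Y_\infty)$, so
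\[
Z^1(\Gamma, Y \otimes V) = \Hom(V^\vee, Z^1(\Gamma, Y_\infty)) = \Hom(A(Y), V).
\]
We conclude by taking $V = U(B/\fm_B^n)$ and passing to the limit over $n$.
\end{proof}

\begin{lemma}\label{lemma:h2}
If $Y$ is a $\Delta$-lattice and $B \in \sC$, then every class in $H^2(\Gamma, Y \otimes U(B))$ becomes zero in $H^2(\Gamma, Y \otimes U(B'))$ for some cover $B \to B'$.
\end{lemma}

\begin{proof}
By Tate duality, $Q = H^2(\Gamma, Y \otimes \bZ_p)$ is dual to $\mu(Y)$. It is therefore finite, say of order $q$, a power of $p$. Since $\Gamma$ has cohomological dimension $2$, the functor $V \mapsto H^2(\Gamma, Y \otimes V)$ on finitely generated $\bZ_p$-modules is right exact, so it is isomorphic to $V \mapsto Q \otimes V$. The cohomology of a finite $\Gamma$-module is finite, so we may pass to the limit to get a natural isomorphism
\[
H^2(\Gamma, Y \otimes U(B)) = \varprojlim_n Q \otimes U(B/\fm_B^n) = Q \otimes U(B).
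\]
Write the given class as $\sum_{i=1}^r c_i \otimes u_i$, and let $B' = B[t_1, \dots, t_r]/(t_1^q - u_1, \dots, t_r^q - u_r)$. Modulo $\fm_B$ the relations become $(t_i - 1)^q$, so $B'$ is a cover of $B$ and $t_i \in U(B')$. In $Q \otimes U(B')$ we have $c_i \otimes u_i = qc_i \otimes t_i = 0$.
\end{proof}

\section{Toral extensions}\label{section:toral}

A \textit{toral extension} of $G$ is a faithfully flat homomorphism $\pi\colon \wt{G} \to G$ of $\cO$-group schemes whose kernel $Z$ is a split torus. In this situation $\pi$ is smooth, $\wt{G}$ is generalized reductive with component group $\Delta$, and $\wt{G}^0$ is split. By the rigidity of tori, $\wt{G}^0$ centralizes $Z$, so $X_*(Z)$ is a $\Delta$-lattice.

We call a toral extension \textit{good} if $p \nmid |\pi_1(\sD \wt{G})|$. Since $\sD\wt{G} \to \sD G$ is a central isogeny, $\pi_1(\sD \wt{G})$ is a subgroup of $\pi_1(\sD G)$. Consequently $\wt{G}$ is good as soon as $\wt{G}^0 \to G^0$ factors through a good toral extension of $G^0$.

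\subsection{Existence}

For connected $G$ the following construction is a variant of the usual one for $z$-extensions. To treat disconnected $G$ we use the embedding into a wreath product due to Kaloujnine--Krasner \cite{KK}.

\begin{prop}\label{prop:good-extension}
There is a good toral extension $\wt{G} \to G$ such that $\wt{G}(k) \to G(k)$ admits a homomorphic section. If $J \subset G$ is a closed subgroup scheme which is an extension of $\Delta$ by the split torus $J^0 = J \cap G^0$, then we may also arrange that the inclusion of $J$ lifts to a homomorphism $J \to \wt{G}$.
\end{prop}

\begin{proof}
We first treat $G^0$. Let $T \subset G^0$ be a split maximal torus with set of coroots $\Phi^\vee$, and choose $m$ such that $p^m$ kills $\pi_1(G^0)[p^\infty]$. By the Existence and Isogeny Theorems \cite[Theorem 6.1.16]{Conrad}, the sublattice $\bZ\Phi^\vee + p^mX_*(T)$ of $X_*(T)$ determines a central isogeny $G^\sharp \to G^0$. Its kernel $C$ is diagonalizable of $p$-power order, and $\pi_1(G^\sharp) = p^m\pi_1(G^0)$ has no $p$-torsion. Since $C_k$ is infinitesimal and $k$ is perfect, the map $G^\sharp(k) \to G^0(k)$ is bijective. Embed $C$ in a split torus $Z_1$, and let $G_1 = (G^\sharp \times Z_1)/C$, with $C$ embedded antidiagonally. Then $\sD G_1 = \sD G^\sharp$, so $G_1$ is a good toral extension of $G^0$. The composite $G^0(k) \cong G^\sharp(k) \to G_1(k)$ is a homomorphic section.

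Next, choose representatives $g_\delta \in G(\cO)$ for the elements $\delta \in \Delta$, with $g_1 = 1$; these exist by Lang's theorem and smoothness. Let $\Delta$ act on $(G^0)^\Delta$ and $G_1^\Delta$ by $(\delta' \cdot x)_\delta = x_{\delta'^{-1}\delta}$. If $\ov{g} \in \Delta$ denotes the image of a point $g$ of $G$, then
\[
\iota\colon G \to (G^0)^\Delta \rtimes \Delta, \qquad g \mapsto \big((g_\delta^{-1}\, g\, g_{\ov{g}^{-1}\delta})_{\delta \in \Delta},\ \ov{g}\big)
\]
is a homomorphism. Define $\wt{G} \to G$ to be the pullback along $\iota$ of $G_1^\Delta \rtimes \Delta \to (G^0)^\Delta \rtimes \Delta$. This is a toral extension with kernel $Z_1^\Delta$. It is good, because the coordinate $\delta = 1$ gives a homomorphism $\wt{G}^0 \to G_1$ over $G^0$. Applying the section $G^0(k) \to G_1(k)$ in each coordinate gives a homomorphic section of $\wt{G}(k) \to G(k)$.

For the last claim, choose the $g_\delta$ in $J(\cO)$, so that $\iota(J) \subset (J^0)^\Delta \rtimes \Delta$. The preimage of $J^0$ in $G_1$ is an extension of split tori, and such an extension splits. Applying a splitting in each coordinate gives the desired lift.
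\end{proof}

\subsection{Flatness}

The next result is a version of Tate's lifting theorem in families. It applies to every toral extension, good or not.

\begin{prop}\label{prop:torsor}
Let $\pi\colon \wt{G} \to G$ be a toral extension with kernel $Z$, let $Y = X_*(Z)$, and let $\ov{\tau}\colon \Gamma \to \wt{G}(k)$ be a continuous homomorphism lifting $\rb$. Then $X^\square_{\ov{\tau}} \to X^\square_{\rb}$ is a $D(A(Y))$-torsor. In particular, $R^\square_{\rb} \to R^\square_{\ov{\tau}}$ is faithfully flat.
\end{prop}

\begin{proof}
For $B \in \sC$, the kernel of $Z(B) \to Z(k)$ is $Y \otimes U(B)$, and $\wt{G}(B)$ acts on it by conjugation through $\Delta$. If $\tau \in X^\square_{\ov{\tau}}(B)$, then the points of $X^\square_{\ov{\tau}}(B)$ with the same image as $\tau$ are therefore exactly the maps $\gamma \mapsto z(\gamma)\tau(\gamma)$ with $z \in Z^1(\Gamma, Y \otimes U(B))$. By Lemma~\ref{lemma:cocycles}, this defines an action of $D(A(Y))$ satisfying Definition~\ref{def:torsor}(1).

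Now let $\rho \in X^\square_{\rb}(B)$. Since $\pi$ is smooth, for each $g$ in the finite set $\wt{G}(k)$ the map from the completion of $\wt{G}$ at $g$ to the completion of $G$ at $\pi(g)$ has a section. These sections give a continuous map $r\colon \Gamma \to \wt{G}(B)$ which lifts $\rho$ and reduces to $\ov{\tau}$. Then
\[
c(\gamma, \gamma') = r(\gamma)r(\gamma')r(\gamma\gamma')^{-1}
\]
is a $2$-cocycle with values in $Y \otimes U(B)$. By Lemma~\ref{lemma:h2}, there is a cover $B \to B'$ such that $c$ is the coboundary of a cochain $b\colon \Gamma \to Y \otimes U(B')$. The map $\gamma \mapsto b(\gamma)^{-1}r(\gamma)$ is a point of $X^\square_{\ov{\tau}}(B')$ lifting $\rho$. The final claim follows from Lemma~\ref{lemma:descent}.
\end{proof}

\section{Central characters and irreducible components}\label{section:central}

We will work with partially fixed determinants, since this is needed for C-groups. Throughout this section, let $K \subset G^0$ be the preimage of a $\Delta$-stable subtorus of $G^0/\sD G$, let $J = G/K$, and let $\nu\colon \Gamma \to J(\cO)$ be a continuous lift of $\rb \bmod K$. Let
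\[
X = \Spf R \subset X^\square_{\rb}
\]
be the space of lifts $\rho$ such that $\rho \bmod K = \nu$. Thus $R = R^\square_{\rb}$ if $K = G^0$, while $K = \sD G$ is the case of fixed determinant. Conjugation makes $N = \pi_1(K)$ a $\Delta$-module, and we set
\[
P = P(N), \qquad \mu = \mu(N) = P_\tors.
\]

We will use the following theorem of Pa\v{s}k\=unas--Quast. The first assertion is part of \cite[Theorem 1.2]{PQ}. The second is \cite[Theorem 1.3]{PQ} for the special fiber of the deformation ring with fixed determinant; see \cite[Section 1.2]{PQ}.

\begin{theorem}[Pa\v{s}k\=unas--Quast]\label{theorem:PQ}
Let $\ov{\psi} = \rb \bmod \sD G$. The morphism $X^\square_{\rb} \to X^\square_{\ov{\psi}}$ is flat. If $p \nmid |\pi_1(\sD G)|$ and $\ov{\psi}$ has a lift to $\cO$, then its closed fiber satisfies $(\mathrm{CI}_d)$.
\end{theorem}

\subsection{The central character}

Given a toral extension $\pi\colon \wt{G} \to G$ with kernel $Z$, we write $\wt{K} = \pi^{-1}(K)$ and $S = \wt{K}/\sD\wt{G}$. Thus $\wt{G}/\sD\wt{G}$ is a toral extension of $J$ with kernel $S$. We also write $Y = X_*(Z)$ and $\wt{Y} = X_*(S)$.

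\begin{definition}\label{def:datum}
An \textit{auxiliary datum} is a triple $(\wt{G}, \ov{\tau}, \psi_0)$ consisting of
\begin{enumerate}
\item a good toral extension $\pi\colon \wt{G} \to G$,
\item a continuous homomorphism $\ov{\tau}\colon \Gamma \to \wt{G}(k)$ lifting $\rb$,
\item a continuous lift $\psi_0\colon \Gamma \to (\wt{G}/\sD\wt{G})(\cO)$ of $\ov{\psi}_0 \coloneqq \ov{\tau} \bmod \sD\wt{G}$ whose image in $J(\cO)$ is $\nu$.
\end{enumerate}
Suppose that $\sigma\colon J \to G$ is a homomorphic section. The datum is \textit{$\sigma$-normalized} if $\sigma$ lifts to a homomorphism $\wt{\sigma}\colon J \to \wt{G}$ such that $\psi_0(\gamma)\wt{\sigma}(\nu(\gamma))^{-1} \in S(\cO)$ has finite order prime to $p$ for all $\gamma \in \Gamma$.
\end{definition}

\begin{lemma}\label{lemma:datum}
Every pair $(\wt{G}, \ov{\tau})$ as above extends to an auxiliary datum after a finite extension of $L$. Given also $\sigma$ and $\wt{\sigma}$, there is a unique $\psi_0$ over $\cO$ satisfying the normalization condition. In particular, auxiliary data exist after a finite extension of $L$, and $\sigma$-normalized data exist over $\cO$.
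\end{lemma}

\begin{proof}
Proposition~\ref{prop:torsor}, applied to $\wt{G}/\sD\wt{G} \to J$, produces $\psi_0$ over a cover of $\cO$. Such a cover maps to the ring of integers of a finite extension of $L$, which proves the first claim. For the second, $\wt{\sigma}$ identifies $\wt{G}/\sD\wt{G}$ with $S \rtimes J$. The $S$-component of $\ov{\psi}_0$ is then a cocycle with values in $\wt{Y} \otimes k^\times$, and we can and must take the $S$-component of $\psi_0$ to be its Teichm\"uller lift. The last claim now follows from Proposition~\ref{prop:good-extension}.
\end{proof}

Fix an auxiliary datum, and let $\wt{X} \subset X^\square_{\ov{\tau}}$ be the preimage of $X$. By Proposition~\ref{prop:torsor}, the map $\pi\colon \wt{X} \to X$ is a $D(A(Y))$-torsor. Twisting $\psi_0$ by cocycles identifies $D(A(\wt{Y}))$ with the closed subspace of $X^\square_{\ov{\psi}_0}$ consisting of the lifts with image $\nu$. Restricting $X^\square_{\ov{\tau}} \to X^\square_{\ov{\psi}_0}$ over this subspace gives
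\[
\beta\colon \wt{X} \to D(A(\wt{Y})), \qquad \beta(\tau) = (\tau \bmod \sD\wt{G}) \cdot \psi_0^{-1}.
\]
Theorem~\ref{theorem:PQ} for $(\wt{G}, \ov{\tau})$ shows that $\beta$ is flat and that its closed fiber satisfies $(\mathrm{CI}_d)$. If $j\colon A(\wt{Y}) \to A(Y)$ is the map induced by $Z \to S$, then
\begin{equation}\label{eqn:equivariance}
\beta(z \cdot \tau) = (z \circ j) \cdot \beta(\tau) \qquad \text{for } z \in D(A(Y))(B) \text{ and } \tau \in \wt{X}(B).
\end{equation}
We set $A = \ker j$.

\begin{lemma}\label{lemma:kernel}
There is a natural identification $P = A \cap P(\wt{Y})$, and $A/P$ embeds in the kernel of $\Hom(\wt{Y}, \bZ_p) \to \Hom(Y, \bZ_p)$. In particular, $\cO[\![A]\!]$ is a power series ring over $\cO[\![P]\!]$.
\end{lemma}

\begin{proof}
The map $\wt{K} \to K$ is surjective on cocharacter lattices with kernel $Y$, and it is an isomorphism on coroot lattices. So there is an exact sequence of $\Delta$-modules
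\[
0 \to Y \to \pi_1(\wt{K}) \to N \to 0.
\]
Because $\wt{G}$ is good, the kernel of the surjection $\pi_1(\wt{K}) \to \wt{Y}$ is finite of order prime to $p$, whence $P(\pi_1(\wt{K})) = P(\wt{Y})$. By left exactness, $P$ is the kernel of $P(\wt{Y}) \to P(Y)$. The first two claims now follow from the functoriality of (\ref{eqn:cocycles}). They imply that $A \cong P \oplus \bZ_p^r$ for some $r$.
\end{proof}

By (\ref{eqn:equivariance}), the morphism $\tau \mapsto \beta(\tau)|_A$ is $D(A(Y))$-invariant. Lemma~\ref{lemma:descent} therefore gives a unique morphism $\alpha\colon X \to D(A)$ such that $\alpha(\pi\tau) = \beta(\tau)|_A$.

\begin{definition}\label{def:omega}
The \textit{central character} is the morphism $\omega\colon X \to D(P)$ given by $\omega(\rho) = \alpha(\rho)|_P$.
\end{definition}

\begin{lemma}\label{lemma:second-torsor}
The morphism $(\pi, \beta)\colon \wt{X} \to X \times_{D(A)} D(A(\wt{Y}))$ is a $D(\coker j)$-torsor.
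\end{lemma}

\begin{proof}
The subgroup $D(\coker j) \subset D(A(Y))$ consists of those $z$ with $z \circ j = 1$, so condition (1) of Definition~\ref{def:torsor} follows from (\ref{eqn:equivariance}). For (2), let $(\rho, x)$ be a $B$-point of the target. After replacing $B$ by a cover, we may write $\rho = \pi\tau$ with $\tau \in \wt{X}(B)$. The character $x \cdot \beta(\tau)^{-1}$ of $A(\wt{Y})$ is trivial on $A$, so it is a character of the image of $j$. By Lemma~\ref{lemma:extend-characters}, after a further cover it has the form $z \circ j$ with $z \in D(A(Y))(B)$. Then $z \cdot \tau$ maps to $(\rho, x)$.
\end{proof}

\begin{theorem}\label{theorem:flat}
The central character $\omega\colon X \to D(P)$ is flat, and its closed fiber satisfies $(\mathrm{CI}_d)$.
\end{theorem}

\begin{proof}
The composite $\alpha\pi$ is equal to $\beta$ followed by $D(A(\wt{Y})) \to D(A)$, so it is flat by Lemmas~\ref{lemma:descent} and~\ref{lemma:extend-characters}. Since $\pi$ is faithfully flat, $\alpha$ is flat. By Lemma~\ref{lemma:kernel}, so is $\omega$.

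Let $\ov{R}_\alpha$, $\ov{R}_\beta$, and $\ov{R}_\omega$ denote the three closed fibers. Restricting the torsor of Lemma~\ref{lemma:second-torsor} over the closed point $\Spf k$ of $D(A(\wt{Y}))$ gives a torsor $\Spf \ov{R}_\beta \to \Spf \ov{R}_\alpha$. Thus $\ov{R}_\alpha \to \ov{R}_\beta$ is flat. Since $\ov{R}_\beta$ satisfies $(\mathrm{CI}_d)$, so does $\ov{R}_\alpha$ by Lemma~\ref{lemma:comm-alg}(1). Finally, $\ov{R}_\omega$ is flat over the regular ring $\cO[\![A]\!] \otimes_{\cO[\![P]\!]} k$ with closed fiber $\ov{R}_\alpha$, so it satisfies $(\mathrm{CI}_d)$ by Lemma~\ref{lemma:comm-alg}(2).
\end{proof}

\begin{prop}\label{prop:independence}
Changing the auxiliary datum multiplies $\omega$ by an element of $D(P)(\cO)$. If $\sigma\colon J \to G$ is a homomorphic section, then all $\sigma$-normalized data give the same $\omega$.
\end{prop}

\begin{proof}
Changing only $\psi_0$ multiplies $\beta$, and hence $\omega$, by an $\cO$-point. Next, suppose that two data are related by a homomorphism $f\colon \wt{G}_1 \to \wt{G}_2$ over $G$ which respects $\ov{\tau}$ and $\psi_0$. Then $\beta_2(f\tau)$ is the composite of $\beta_1(\tau)$ with $A(\wt{Y}_2) \to A(\wt{Y}_1)$. The latter map is the identity on $P$, so $\omega_1 = \omega_2$ by the uniqueness in Lemma~\ref{lemma:descent}.

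Given two arbitrary data, the fiber product $\wt{G}_1 \times_G \wt{G}_2$ is a good toral extension to which $\rb$ lifts as $(\ov{\tau}_1, \ov{\tau}_2)$. By Lemma~\ref{lemma:datum}, this pair extends to a datum over a finite extension $L'$. The previous paragraph, applied to the two projections, shows that the character $\omega_1\omega_2^{-1}\colon P \to U(R)$ takes values in $\cO_{L'} \subset R \otimes_\cO \cO_{L'}$. Applying an $\cO$-linear retraction $\cO_{L'} \to \cO$ shows that it takes values in $\cO$. If both data are $\sigma$-normalized, then we normalize the third by $(\wt{\sigma}_1, \wt{\sigma}_2)$. Both projections then respect $\psi_0$ by the uniqueness in Lemma~\ref{lemma:datum}, so $\omega_1 = \omega_2$.
\end{proof}

\subsection{Irreducible components}

We view $R$ as an algebra over $\Lambda = \cO[\![P]\!]$, and hence over $\cO[\mu]$, by means of $\omega$. By our assumption on $L$, every character of $\mu$ takes values in $\cO^\times$. In view of Lemma~\ref{lemma:datum}, the case $K = G^0$ of the following theorem contains Theorem~\ref{theorem:intro-main}.

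\begin{theorem}\label{theorem:components}
Suppose that an auxiliary datum exists over $\cO$. Then $R$ is flat over $\cO[\mu]$. For a character $\chi$ of $\mu$, let $R^\chi = R \otimes_{\cO[\mu], \chi} \cO$.
\begin{enumerate}
\item The schemes $\Spec R^\chi$ are distinct, and they are the irreducible components of $\Spec R$. In particular, $\Lambda \to R$ induces a bijection on irreducible components.
\item The rings $R^\chi$ and $R^\chi/\varpi$ are normal domains satisfying $(\mathrm{CI}_d)$, and they are factorial if $d \geq 3$. For every continuous character $\xi\colon P \to \cO^\times$, the same is true of $R \otimes_{\Lambda, \xi} \cO$ and of its reduction modulo $\varpi$.
\item We have $R^\chi/\varpi = (R/\varpi)_{\mathrm{red}}$ for all $\chi$. The local ring of $\Spec R/\varpi$ at its unique generic point has length $|\mu|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P \cong \mu \oplus \bZ_p^s$ for some $s$, the ring $\Lambda$ is a power series ring over $\cO[\mu]$. So $R$ is flat over $\cO[\mu]$ by Theorem~\ref{theorem:flat}. Each ring in (2) has the form $R \otimes_\Lambda B$ for a regular quotient $B$ of $\Lambda$. It is flat over $B$ and has the same closed fiber as $\omega$, so (2) follows from Theorem~\ref{theorem:flat} and Lemma~\ref{lemma:comm-alg}.

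The rings $R$ and $R^\chi$ are $\cO$-flat, and $R[1/p] = \prod_\chi R^\chi[1/p]$. Each factor is a domain by (2), so the minimal primes of $R$ are the kernels of the maps $R \to R^\chi$, and these are distinct. The minimal primes of $\Lambda$ have the same description, which proves (1).

For (3), note that $k[\mu]$ is an artin local ring of length $|\mu|$ with residue field $k$. Thus $R^\chi/\varpi = R \otimes_{\cO[\mu]} k$ is the quotient of $R/\varpi$ by a nilpotent ideal, and it is a domain by (2). Since $R/\varpi$ is flat over $k[\mu]$, a composition series of $k[\mu]$ induces a filtration of $R/\varpi$ with $|\mu|$ graded pieces, each isomorphic to this domain.
\end{proof}

Let $\fg_{\mathrm{sc}}$ be the Lie algebra of the universal cover of $(\sD G)_k$, on which $\Gamma$ acts through $\rb$. The proof of Theorem~\ref{theorem:flat} also gives a criterion for the components to be formally smooth.

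\begin{cor}\label{cor:unobstructed}
In the setting of Theorem~\ref{theorem:components}, if $H^2(\Gamma, \fg_{\mathrm{sc}}) = 0$, then $R$ is a power series ring over $\cO[\mu]$.
\end{cor}

\begin{proof}
Since $\wt{G}$ is good, we have $\Lie (\sD\wt{G})_k = \fg_{\mathrm{sc}}$. The obstructions to the formal smoothness of $\beta$ lie in $H^2(\Gamma, \Lie(\sD\wt{G})_k)$, so $\ov{R}_\beta$ is regular. The proof of Theorem~\ref{theorem:flat} then shows that $\ov{R}_\omega$ satisfies $(\mathrm{CI}_n)$ for all $n$, so it is a power series ring over $k$. By flatness, $R$ is a power series ring over $\Lambda$.
\end{proof}

\subsection{Obstruction classes}\label{ss:obstruction}

Now let $K = \sD G$. Suppose that $f\colon G_1 \to G$ is a faithfully flat homomorphism of generalized reductive $\cO$-group schemes such that $f^{-1}(K) \to K$ is the universal cover, and let $C = \ker f$. For instance, $f$ may be the universal cover of a connected semisimple group. Conjugation defines an action of $\Delta$, and hence of $\Gamma$, on $C$. Write $C = C_p \times C_{p'}$, where $C_p$ has $p$-power order and $C_{p'}$ has order prime to $p$. Reduction identifies $C_{p'}(\ov{L})$ with $C(\ov{k})$, so
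\[
H^2(\Gamma, C(\ov{L})) = H^2(\Gamma, C_p(\ov{L})) \oplus H^2(\Gamma, C(\ov{k})).
\]

Let $X(\ov{\cO})$ be the set of points of $R$ with values in the ring of integers of some finite extension of $L$ in $\ov{L}$. Each $\rho \in X(\ov{\cO})$ lifts to a continuous map $r\colon \Gamma \to G_1(\cO_{L'})$ for some finite $L'/L$. Indeed, $f$ is finite with \'etale generic fiber, and a $p$-adic field has only finitely many extensions of bounded degree. We let $o(\rho) \in H^2(\Gamma, C(\ov{L}))$ be the class of $r(\gamma)r(\gamma')r(\gamma\gamma')^{-1}$, and we define $o(\rb) \in H^2(\Gamma, C(\ov{k}))$ in the same way.

\begin{theorem}\label{theorem:obstruction}
There are an auxiliary datum over $\cO$ and a group isomorphism $\theta\colon \Hom(\mu, \cO^\times) \to H^2(\Gamma, C_p(\ov{L}))$ such that
\[
o(\rho) = \big(\theta(\omega(\rho)),\ o(\rb)\big) \qquad \text{for all } \rho \in X(\ov{\cO}).
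\]
Consequently $o$ induces a bijection from the set of irreducible components of $\Spec R$ to the set of classes in $H^2(\Gamma, C(\ov{L}))$ which reduce to $o(\rb)$.
\end{theorem}

\begin{proof}
Note that $P = \mu$ because $N$ is finite. Reducing $r$ shows that the second component of $o(\rho)$ is $o(\rb)$. To compute the first, let $G_2 = G_1/C_{p'}$ and view $r$ as a map to $G_2$. The map $G_2 \to G$ is bijective on points valued in finite extensions of $k$, so $\rb$ lifts uniquely to a homomorphism $\ov{\tau}\colon \Gamma \to G_2(k)$, and $r$ reduces to $\ov{\tau}$.

By writing $X^*(C_p)$ as a quotient of a $\Delta$-lattice, embed $C_p$ equivariantly in a split torus $Z$ with $\Delta$-action. Let $\wt{G} = (Z \rtimes G_2)/C_p$, with $C_p$ embedded antidiagonally. This is a toral extension of $G$ containing $G_2$, and it is good because $\sD\wt{G} = \sD G_2$. We have $S = Z/C_p$ and $\wt{G}/\sD\wt{G} = S \rtimes J$, and we complete the datum by taking $\psi_0 = (1, \nu)$. Since $Y$ has finite index in $\wt{Y}$, Lemma~\ref{lemma:kernel} gives $A = \mu$.

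Let $\ov{U} = \bigcup_{L'} (1 + \fm_{L'})$, a divisible $\bZ_p$-module containing $\mu_{p^\infty}(\ov{L})$. The isogeny $Z \to S$ gives an exact sequence
\[
0 \to C_p(\ov{L}) \to Y \otimes \ov{U} \to \wt{Y} \otimes \ov{U} \to 0.
\]
We use continuous cochains which are defined over some finite $L'$. These lift along $Z \to S$ for the same reason that $r$ exists, so we obtain an exact sequence
\[
Z^1(\Gamma, Y \otimes \ov{U}) \to Z^1(\Gamma, \wt{Y} \otimes \ov{U}) \xrightarrow{\partial} H^2(\Gamma, C_p(\ov{L})) \to H^2(\Gamma, Y \otimes \ov{U}).
\]
The last term vanishes by Lemma~\ref{lemma:h2}. By Lemma~\ref{lemma:cocycles}, the first map is obtained by applying $\Hom_{\bZ_p}(-, \ov{U})$ to $j$. As $\ov{U}$ is an injective $\bZ_p$-module, restriction to $A = \mu$ identifies its cokernel with $\Hom(\mu, \ov{U}) = \Hom(\mu, \cO^\times)$. Let $\theta$ be the isomorphism induced by $-\partial$.

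By Proposition~\ref{prop:torsor}, after enlarging $L'$ we may lift $\rho$ to a point $\tau$ of $\wt{X}$ over $\cO_{L'}$. Write $\tau = br$ for a cochain $b\colon \Gamma \to Y \otimes \ov{U}$. Since $r \bmod \sD\wt{G} = \psi_0$, the cochain $b$ lifts the cocycle $\beta(\tau)$. Since $\tau$ is a homomorphism,
\[
r(\gamma)r(\gamma')r(\gamma\gamma')^{-1} = \big(b(\gamma) \cdot \gamma(b(\gamma')) \cdot b(\gamma\gamma')^{-1}\big)^{-1}.
\]
So the first component of $o(\rho)$ is $-\partial\beta(\tau) = \theta(\omega(\rho))$.

For the last claim, Theorem~\ref{theorem:components} shows that $\rho$ lies on exactly one component, namely the one indexed by $\chi = \omega(\rho)$. Every component contains a point of $X(\ov{\cO})$, because $R^\chi$ is an $\cO$-flat object of $\sC$.
\end{proof}

\section{Counterexamples}\label{section:counterexamples}

Two features of the case $p \nmid |\pi_1(\sD G)|$ do not persist in general: the components are detected by the determinant, and their labeling factors through the pseudodeformation ring. We examine these in turn, taking $K = G^0$ throughout.

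\subsection{Determinants}

\begin{prop}\label{prop:determinant}
Let $\ov{\psi} = \rb \bmod \sD G$, and suppose that $L$ is sufficiently large. The following are equivalent.
\begin{enumerate}
\item The map $R^\square_{\ov{\psi}} \to R^\square_{\rb}$ induces a bijection on irreducible components.
\item Every $\Gamma$-equivariant homomorphism $\pi_1(G^0) \to \mu_{p^\infty}(\ov{F})$ is trivial on $\pi_1(\sD G)$.
\end{enumerate}
If $G$ is connected, then these conditions fail if and only if $p$ divides $|\pi_1(\sD G)|$ and $F$ contains a primitive $p$th root of unity.
\end{prop}

\begin{proof}
By Theorem~\ref{theorem:PQ} the map in (1) is faithfully flat, so it induces a surjection on sets of minimal primes. By Theorem~\ref{theorem:components}, applied to $G$ and to $G/\sD G$, these sets have $|\mu(N)|$ and $|\mu(N/N_\tors)|$ elements. Since $N_\tors = \pi_1(\sD G)$, the two numbers agree exactly when (2) holds. If $G$ is connected, then $\Gamma$ acts trivially on $N$ and $N_\tors$ is a direct summand, so (2) says that $\Hom(N_\tors, \mu_{p^\infty}(F)) = 0$.
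\end{proof}

\subsection{Pseudocharacters}

Let $\rho^{\mathrm{univ}}$ be the universal lift of $\rb$. Let $R^{\mathrm{tr}} \subset R^\square_{\rb}$ be the closed $\cO$-subalgebra generated by the values of its pseudocharacter, i.e., by the elements $\phi(\rho^{\mathrm{univ}}(\gamma_1), \dots, \rho^{\mathrm{univ}}(\gamma_n))$ for $\gamma_i \in \Gamma$ and $\phi \in \cO[G^n]^{G^0}$.

\begin{prop}\label{prop:pseudo}
For $G = \PGL_p$ and $\rb$ as in Example~\ref{example:heisenberg}, the image of $\cO[\mu] \to R^\square_{\rb}$ is not contained in $R^{\mathrm{tr}}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:independence}, we may use the datum of Theorem~\ref{theorem:obstruction}. Let $z$ be a generator of $\mu \cong \bZ/p$, and let $y = \omega(\rho_t)(z) \in B = \cO[t]/(t^p - 1)$. For $\zeta \in \mu_p(\cO)$ we have $\theta(\omega(\rho_\zeta)) = \zeta^{b \cup a}$, so $\zeta \mapsto y(\zeta)$ is an automorphism of $\mu_p(\cO)$. Since $B$ embeds in $\prod_\zeta \cO$, it follows that $y = t^e$ for some $e$ prime to $p$.

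Now specialize along $B \to k[\eps]/(\eps^2)$, $t \mapsto 1 + \eps$. The resulting map $R^\square_{\rb} \to k[\eps]/(\eps^2)$ sends $z$ to $1 + e\eps \notin k$, so it is enough to show that it sends $R^{\mathrm{tr}}$ into $k$. Every $\phi \in \cO[G^n]^{G}$ pulls back to a conjugation-invariant function on $\GL_p^n$. By Donkin's theorem \cite{Donkin}, such a function is a polynomial over $\cO$ in the inverses of the determinants and the coefficients of the characteristic polynomials of products of the $n$ matrices. In our case each product has the form $t^cu^ih^m$. If $p \nmid i$, this is a monomial matrix attached to a $p$-cycle, and its characteristic polynomial is $x^p - t^{cp + mp(p-1)/2} = x^p - 1$ because $p$ is odd. If $p \mid i$, its characteristic polynomial is
\[
\prod_{l \in \bZ/p} \big(x - 1 - (c + ml)\eps\big) = (x-1)^p - \eps(x-1)^{p-1}\sum_{l \in \bZ/p}(c + ml) = x^p - 1.
\]
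In both cases the coefficients lie in $k$.
\end{proof}

\begin{remark}
The same matrices show that the restriction on the coefficient prime in \cite[Theorem VIII.3.6]{FS} cannot be dropped. That theorem identifies the invariant functions on the scheme of L-parameters with the excursion algebra. Let $p$ be odd, let $q \equiv 1 \pmod p$ be a prime power, and consider the $\bZ_p$-scheme of tame parameters, i.e., of pairs $(\Phi, \Sigma)$ in $\PGL_p$ with $\Phi\Sigma\Phi^{-1} = \Sigma^q$. If $\wt{\Phi}$ and $\wt{\Sigma}$ are fppf-local lifts to $\SL_p$, then $\wt{\Phi}\wt{\Sigma}\wt{\Phi}^{-1}\wt{\Sigma}^{-q} \in \mu_p$ does not depend on the lifts, so it defines an invariant function; compare \cite[Section 6.2]{Cotner}. At the point $(h, u)$ over $k[\eps]/(\eps^2)$ this function has the value $1 + \eps$, whereas the calculation above shows that every excursion function has its value in $k$.
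\end{remark}

\section{Application to L-groups and C-groups}\label{section:l-groups}

It remains to prove Theorem~\ref{theorem:intro-l-group}. Let $H$ be a connected reductive $F$-group which splits over the finite Galois extension $E$, let $\Delta = \Gal(E/F)$, and let $\widehat{H}$ be the pinned dual group over $\cO$. As always, $L$ contains a root of unity of order $|\mu_{p^\infty}(E)|$. Let $\lambda$ be the sum of the positive coroots of $\widehat{H}$. The L-group of $H$ and the C-group of Buzzard--Gee \cite{BG} are
\[
{}^LH = \widehat{H} \rtimes \Delta, \qquad {}^CH = \big((\widehat{H} \times \bGm)/\mu_2\big) \rtimes \Delta,
\]
where $\mu_2$ is embedded by $x \mapsto (\lambda(x), x)$. The \textit{multiplier} ${}^CH \to \bGm$ is induced by $(g, x) \mapsto x^2$.

Let $G$ be one of these two groups, and let $\rb\colon \Gamma \to G(k)$ be a continuous homomorphism lifting the natural map $\Gamma \to \Delta$. If $G = {}^LH$, let $R = R^\square_{\rb}$. If $G = {}^CH$, assume that the multiplier of $\rb$ is the mod $p$ cyclotomic character, and let $R$ be the quotient of $R^\square_{\rb}$ which parameterizes lifts whose multiplier is the cyclotomic character.

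\begin{theorem}\label{theorem:l-group}
There is a canonical flat local homomorphism $\cO[\![Z(H)(F)^\wedge]\!] \to R$, and all conclusions of Theorem~\ref{theorem:components} hold with $P = Z(H)(F)^\wedge$ and $\mu = Z(H)(F)[p^\infty]$.
\end{theorem}

\begin{proof}
Take $K = \widehat{H}$ in Section~\ref{section:central}. For the L-group, $J = \Delta$ and there is an evident section $\sigma\colon J \to G$. For the C-group, the multiplier identifies $J$ with $\bGm \times \Delta$, and we let $\nu$ be given by the cyclotomic character and the natural map. The cocharacter $x \mapsto (\lambda(x), x)$ of $G^0$ is $\Delta$-invariant and kills $\mu_2$. It therefore factors through $x \mapsto x^2$, and together with the inclusion of $\Delta$ it defines a section $\sigma\colon J \to G$.

In both cases a $\sigma$-normalized datum exists over $\cO$ by Lemma~\ref{lemma:datum}, and $\omega$ does not depend on its choice by Proposition~\ref{prop:independence}. The cocharacter and coroot lattices of $\widehat{H}$ are the character and root lattices of $H$, so $N = X^*(Z(H))$ as $\Delta$-modules. Hence $\mu = Z(H)(F)[p^\infty]$, and $P = Z(H)(F)^\wedge$ by Lemma~\ref{lemma:completion}. We conclude by Theorems~\ref{theorem:flat} and~\ref{theorem:components}.
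\end{proof}

\begin{example}
If $p = 2$, then for every $F$ and $\rb$ the ring $R$ has two irreducible components for $H = \Sp_{2n}$ and four for the split group $H = \Spin_{4n}$. The answer also depends on the form of $H$. Over $F = \bQ_3$, the ring $R$ is a normal domain with reduced special fiber for $H = \SL_3$. For the group $H = \SU_3$ attached to $\bQ_3(\zeta_3)/\bQ_3$, we have $Z(H)(F) \cong \bZ/3$, so $R$ has three components and its special fiber has generic multiplicity $3$.
\end{example}

\end{document}
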